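\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}

\title{On Extremal $k$-Graphs With at Most One Pair of\\ 2-Intersecting Edges: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest size of a $k$-uniform hypergraph of order $n$ in which at most one pair of edges
shares two or more points was found by Chee and Ling in 2007 for $k=3$ and, with eleven orders
left open, for $k=4$. We give a short proof of their result, based on the observation that the
Johnson bound for packings remains valid for these hypergraphs if it is rounded up instead of
down. The proof also settles the eleven open orders and corrects two slips in the published
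formulas.
\end{abstract}

\section{Introduction}

A $k$-{\em graph} $(X,\A)$ consists of a finite set $X$ of {\em points} and a set $\A$ of
$k$-subsets of $X$, called {\em edges} or {\em blocks}. It has {\em order} $|X|$ and {\em size}
$|\A|$, and $\deg(x)$ counts the edges through the point $x$. Two distinct edges with at least
two common points are 2-{\em intersecting}. A $k$-graph with no such pair of edges is a
{\em packing}, and we call a $k$-graph with at most one such pair {\em admissible}.

Boros et al.\ \cite{BCFY} extended the Tur\'an problem by allowing a bounded number of copies
of the forbidden configurations. Chee and Ling \cite{CL} took up this question for the family
$\F(k)$ of $k$-graphs formed by two 2-intersecting edges. As in their paper, $T(n,\F(k),2)$ is
the largest size of an admissible $k$-graph of order $n$; thus copies of different members of
$\F(k)$ are counted together. The corresponding Tur\'an number is $D(n,k,2)$, the largest size
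of a packing of order $n$, which was found by Sch\"onheim \cite{Sch} and Spencer \cite{Spe} for
$k=3$ and by Brouwer \cite{Bro} for $k=4$.

Chee and Ling obtained $T(n,\F(3),2)$ for every $n$, and $T(n,\F(4),2)$ for every $n$ outside
\begin{equation}\label{open}
\{16,17,25,28,32,37,38,39,73,76,85\}.
\end{equation}
They remove the two 2-intersecting edges and then maximize the size of a packing whose
uncovered pairs contain one of three prescribed graphs. (See \cite{CDF} for later work on the
uncovered pairs of packings with $k=4$.) Besides the packing numbers, this takes nine existence
theorems for designs, several recursive constructions, an exhaustive clique search, and a
stochastic search. We know of no other proof.

In this paper, we bypass these three auxiliary problems and compare $T(n,\F(k),2)$ with
$D(n,k,2)$ directly. The difference is always 0 or 1. For $k=3$, counting degrees shows that it
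is 1 exactly when $n\equiv 4$ or $5\pmod 6$. For $k=4$, we show that it is 1 exactly when $n=8$,
or $n\equiv 5,6,7,9,10$, or $11\pmod{12}$ and $n\notin\{10,11\}$. Here the degree count disposes
of six congruence classes with no construction at all. In the other six we fill a hole in a
design, as Chee and Ling do, using only two families of designs from Brouwer's determination of
$D(n,4,2)$. Seven small orders remain, and we treat them by hand.

The result covers the orders in (\ref{open}). It agrees with the detailed results of \cite{CL},
but the closing formulas of that paper misreport those results for $k=3$,
$n\equiv 4,5\pmod 6$, and for $k=4$, $n\in\{12,13\}$. We explain this in section~\ref{concl}.

\section{Design-theoretic preliminaries}

This section lists all the results that we quote. Throughout, $n\geq 1$ and $k\geq 3$, and
$[j]$ stands for $\{1,\dotsc,j\}$. Put
\[
\rho=\left\lfloor\frac{n-1}{k-1}\right\rfloor
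\qquad\text{and}\qquad
U(n,k)=\frac{n\rho}{k}.
\]
If the edges through a point $x$ meet pairwise only in $x$, then $\deg(x)\leq\rho$. Summing over
the points of a packing gives the bound $D(n,k,2)\leq\lfloor U(n,k)\rfloor$ of Johnson \cite{Joh}
and Sch\"onheim \cite{Sch}.

\begin{theorem}[Sch\"onheim \cite{Sch}, Spencer \cite{Spe}]\label{D3}
$D(n,3,2)=\lfloor U(n,3)\rfloor-1$ if $n\equiv 5\pmod 6$, and
$D(n,3,2)=\lfloor U(n,3)\rfloor$ otherwise.
\end{theorem}

\begin{theorem}[Brouwer \cite{Bro}; Stinson \cite{Sti} for $n=19$]\label{D4}
$D(n,4,2)=\lfloor U(n,4)\rfloor-1$ if $n\equiv 7$ or $10\pmod{12}$, and
$D(n,4,2)=\lfloor U(n,4)\rfloor$ otherwise, with the following exceptions:
\[
\begin{array}{c|cccccc}
n & 8 & 9 & 10 & 11 & 17 & 19\\
\hline
D(n,4,2) & 2 & 3 & 5 & 6 & 20 & 25
\end{array}
\]
\end{theorem}

A {\em group divisible design} $\{4\}$-GDD of type $2^u5^1$ is a 4-graph whose points are
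partitioned into $u$ {\em groups} of size two and one of size five, so that two points lie in no
block if they are in the same group and in exactly one block otherwise. A {\em pairwise balanced
design} PBD$(n,\{4,7^\star\})$ is a family of subsets of an $n$-set, one of size seven and the
rest of size four, that covers each pair of points exactly once. The next two results are
ingredients of Theorem~\ref{D4}.

\begin{theorem}[Brouwer \cite{Bro}]\label{GDD}
If $n\equiv 5\pmod 6$ and $n\notin\{11,17\}$, then there is a $\{4\}$-{\rm GDD} of type
$2^{(n-5)/2}5^1$.
\end{theorem}

\begin{theorem}[Brouwer \cite{Bro}; see also \cite{RS}]\label{PBD}
If $n\equiv 7$ or $10\pmod{12}$ and $n\notin\{10,19\}$, then there is a
${\rm PBD}(n,\{4,7^\star\})$.
\end{theorem}

\section{Comparing admissible $k$-graphs with packings}

In this section, we give two upper bounds that hold for every $k$.

\begin{lemma}\label{bounds}
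$D(n,k,2)\leq T(n,\F(k),2)\leq\min\{D(n,k,2)+1,\ \lceil U(n,k)\rceil\}$.
\end{lemma}

\begin{proof}
Packings are admissible and satisfy both upper bounds. Consider, then, a $k$-graph of order $n$
and size $m$ whose only 2-intersecting pair is $\{A,B\}$. Deleting $B$ leaves a packing. Hence
$m\leq D(n,k,2)+1$, and every degree is at most $\rho+1$. If $x\notin A\cap B$, then the edges
through $x$ meet pairwise only in $x$, so $\deg(x)\leq\rho$. Therefore
\[
km=\sum_x\deg(x)\leq n\rho+|A\cap B|<n\rho+k,
\]
that is, $m<U(n,k)+1$.
\end{proof}

\begin{corollary}\label{tight}
If $D(n,k,2)=U(n,k)$, then $T(n,\F(k),2)=D(n,k,2)$.
\end{corollary}

Lemma~\ref{bounds} also shows that, to prove $T(n,\F(k),2)=D(n,k,2)+1$, it is enough to exhibit
an admissible $k$-graph of order $n$ with more than $D(n,k,2)$ edges. We use this without
further comment.

\section{\boldmath Determining $T(n,\F(3),2)$}

For triples, the converse of Corollary~\ref{tight} is true as well.

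\begin{lemma}\label{add}
If $D(n,3,2)<U(n,3)$, then $T(n,\F(3),2)=D(n,3,2)+1$.
\end{lemma}

\begin{proof}
The degrees in a maximum packing sum to less than $n\rho$, so some point $x$ has degree at most
$\rho-1$. The blocks through $x$ contain at most $2\rho-2\leq n-3$ other points. Choose two
points $y,z\neq x$ that are not among these, and add the edge $\{x,y,z\}$. This edge is new, and
a block that shares two points with it must contain $\{y,z\}$. There is at most one such block.
\end{proof}

Now $U(n,3)$ is an integer precisely when $n\equiv 0,1,2$, or $3\pmod 6$, and it then equals
$D(n,3,2)$ by Theorem~\ref{D3}. In the other cases $D(n,3,2)<U(n,3)$. Corollary~\ref{tight} and
Lemma~\ref{add} thus give the following.

\begin{theorem}\label{main3}
For all $n\geq 1$,
\[
T(n,\F(3),2)=\begin{cases}
D(n,3,2)+1&\text{if $n\equiv 4$ or $5\pmod 6$,}\\
D(n,3,2)&\text{otherwise.}
\end{cases}
\]
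\end{theorem}

\section{\boldmath Determining $T(n,\F(4),2)$}

We separate the cases according to whether $U(n,4)$ is an integer.

\subsection{\boldmath The case $n\equiv 0$, $1$, $2$, $3$, $4$, or $8\pmod{12}$}

\begin{lemma}\label{integer}
Let $n\equiv 0,1,2,3,4$, or $8\pmod{12}$ and $n\neq 8$. Then $T(n,\F(4),2)=D(n,4,2)$.
\end{lemma}

\begin{proof}
One of $n$ and $\rho$ is divisible by four, so $D(n,4,2)=U(n,4)$ by Theorem~\ref{D4}. Apply
Corollary~\ref{tight}.
\end{proof}

\subsection{\boldmath The case $n\equiv 5$, $6$, $7$, $9$, $10$, or $11\pmod{12}$}

The constructions for this case are essentially those of \cite{CL}. They use the edges
\[
E_1=\{1,2,3,4\},\qquad E_2=\{1,2,3,5\},\qquad E_3=\{4,5,6,7\},
\]
among which only $E_1$ and $E_2$ are 2-intersecting.

\begin{lemma}\label{fill}
Let $n\equiv 5,6,7,9,10$, or $11\pmod{12}$ and $n\notin\{9,10,11,17,18,19\}$. Then
$T(n,\F(4),2)=D(n,4,2)+1$.
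\end{lemma}

\begin{proof}
If $n\equiv 5$ or $11\pmod{12}$, take the GDD of Theorem~\ref{GDD} with $[5]$ as a group, and
add $E_1$ and $E_2$. No block of the GDD has two points in $[5]$, so the result is admissible.
Its size is
\[
\frac16\left(\binom n2-\frac{n-5}{2}-10\right)+2=\frac{n(n-2)+9}{12}>U(n,4).
\]

If $n\equiv 7$ or $10\pmod{12}$, take the PBD of Theorem~\ref{PBD} with $[7]$ as a block, and
replace this block by $E_1$, $E_2$, and $E_3$. The result is again admissible, and by
Theorem~\ref{D4} its size is
\[
\frac16\left(\binom n2-21\right)+3=\frac{n(n-1)-6}{12}=\lfloor U(n,4)\rfloor>D(n,4,2).
\]

If $n\equiv 6$ or $9\pmod{12}$, take the 4-graph of order $n+1$ just constructed, and delete the
point 7 together with the $(n-6)/3+1$ edges through it. The number of edges left is
\[
\frac{(n+1)n-6}{12}-\frac{n-3}{3}=\frac{n(n-3)+6}{12}>U(n,4).\qedhere
\]
\end{proof}

\subsection{Remaining small orders}

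We are left with $n\in\{8,9,10,11,17,18,19\}$. For $n=17$ we adjoin a point to a maximum
packing, a device used for order 14 in \cite{CL}.

\begin{lemma}\label{easy}
$T(n,\F(4),2)=D(n,4,2)+1$ for $n\in\{8,9,17\}$.
\end{lemma}

\begin{proof}
For $n=8$, take $E_1,E_2,E_3$. For $n=9$, take these and $\{1,6,8,9\}$. For $n=17$, take a
packing of order 16 and size $D(16,4,2)=20$, and add an edge made up of a new point and three
points of one block. This edge meets every other block in at most one point.
\end{proof}

The next lemma rests on the usual double count of intersections, as in \cite{Joh}.

\begin{lemma}\label{count}
$T(n,\F(4),2)=D(n,4,2)$ for $n\in\{10,11\}$.
\end{lemma}

\begin{proof}
We must exclude admissible 4-graphs of order $n$ and size $m$ for $(n,m)=(10,6)$ and $(11,7)$.
Every integer $t$ satisfies $\binom t2\geq 2t-3$, with equality only for $t\in\{2,3\}$. Summing
over points and over unordered pairs of edges, we get
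\[
8m-3n\leq\sum_x\binom{\deg(x)}{2}=\sum_{\{C,C'\}}|C\cap C'|\leq\binom m2+2.
\]
For $(10,6)$ this reads $18\leq 17$, which is false.

For $(11,7)$ both ends equal 23. So all degrees are 2 or 3, some two edges $A$ and $B$ share
three points, and every other pair of edges shares exactly one. Then
$\sum_{x\in A}(\deg(x)-1)=3+5=8$, so each point of $A$ has degree 3. Write $A\setminus B=\{a\}$
and $B\setminus A=\{b\}$. The two edges other than $A$ through $a$ miss $A\cap B$ and meet $B$,
so both contain $b$. They form a second 2-intersecting pair, a contradiction.
\end{proof}

For $n=18$ and $19$, Chee and Ling list blocks found by computer. We use Bose's method of mixed
differences \cite{Bos} instead.

\begin{lemma}\label{cyclic}
$T(n,\F(4),2)=D(n,4,2)+1$ for $n\in\{18,19\}$.
\end{lemma}

\begin{proof}
We have $D(18,4,2)=22$ and $D(19,4,2)=25$. We construct packings of sizes 21 and 24,
respectively, each with a set $H$ of at least five points that meets every block at most once.
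Adding two 4-subsets of $H$ then completes the proof.

The points outside $H$ are $\infty$ and $a_i,b_i,c_i,d_i$ for $i\in\mathbb Z_3$. To
{\em develop} a block is to take its three translates under $i\mapsto i+1$, points without a
subscript being fixed.

For $n=18$, let $H=\{u_0,u_1,u_2,p,q\}$. Develop the six base blocks
\[
\begin{array}{llll}
\{u_0,a_0,b_0,c_0\}, & \{u_0,b_1,c_2,d_0\}, & \{u_0,a_2,d_1,d_2\}, & \{u_0,\infty,a_1,b_2\},\\[2pt]
\{p,b_0,c_2,d_1\}, & \{q,a_0,c_1,d_1\},
\end{array}
\]
and add the fixed blocks $\{p,a_0,a_1,a_2\}$, $\{q,b_0,b_1,b_2\}$, and $\{\infty,c_0,c_1,c_2\}$.

For $n=19$, let $H=\{u_0,u_1,u_2,v_0,v_1,v_2\}$. Develop the eight base blocks
\[
\begin{array}{llll}
\{u_0,a_0,b_0,c_0\}, & \{u_0,a_1,c_2,d_0\}, & \{u_0,b_1,d_1,d_2\}, & \{u_0,\infty,a_2,c_1\},\\[2pt]
\{v_0,a_0,a_2,d_0\}, & \{v_0,b_1,b_2,c_0\}, & \{v_0,c_1,c_2,d_1\}, & \{v_0,\infty,b_0,d_2\}.
\end{array}
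\]

We check that no pair is covered twice. The blocks through $u_0$ form one displayed row and meet
pairwise only in $u_0$, and likewise for $v_0$. For each fixed point, the letters that accompany
it in the base blocks are distinct, and differ from the letter in its fixed block, if it has
one. This deals with all pairs that meet $H\cup\{\infty\}$. In either construction, each of the
letters $a,b,c,d$ is repeated in exactly one listed block, so each pair such as $\{a_i,a_j\}$ is
covered once. Finally, for distinct letters $s,t\in\{a,b,c,d\}$, the differences $j-i$ of the
pairs $\{s_i,t_j\}$ in the base blocks are as follows, and no cell contains a repetition:
\[
\begin{array}{c|c|c|c|c|c|c}
st & ab & ac & ad & bc & bd & cd\\
\hline
n=18 & 0,1 & 0,1 & 2,0,1 & 0,1,2 & 2,1 & 1,2,0\\
n=19 & 0 & 0,1,2 & 2,0,1 & 0,2,1 & 0,1,2 & 1,0,2
\end{array}
\]
Both 4-graphs are therefore packings.
\end{proof}

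\subsection{Combining the cases}

Lemmas \ref{integer}--\ref{cyclic} account for every order.

\begin{theorem}\label{main4}
For all $n\geq 1$,
\[
T(n,\F(4),2)=\begin{cases}
D(n,4,2)+1&\text{if $n\equiv 5,6,7,9,10$, or $11\pmod{12}$}\\
&\text{and $n\notin\{10,11\}$, or if $n=8$,}\\
D(n,4,2)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\section{Conclusion}\label{concl}

Theorems \ref{main3} and \ref{main4} follow a single rule.

\begin{corollary}
Let $k\in\{3,4\}$ and $n\geq 1$. Then
\[
T(n,\F(k),2)=\begin{cases}
D(n,k,2)&\text{if $k$ divides $n\left\lfloor\frac{n-1}{k-1}\right\rfloor$,}\\[3pt]
D(n,k,2)+1&\text{otherwise,}
\end{cases}
\]
except that $T(n,\F(4),2)=n-5$ for $n\in\{8,10,11\}$.
\end{corollary}

In particular, the cases left open in \cite{CL} are settled.

\begin{corollary}
$T(17,\F(4),2)=21$, and $T(n,\F(4),2)=D(n,4,2)$ for the other ten orders in {\rm (\ref{open})}.
\end{corollary}

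Our formulas differ from the closing corollaries of \cite{CL} in two places. First,
Corollary~6.4 there asserts that $T(n,\F(3),2)=D(n,3,2)$ for all $n\geq 4$. The edges
$\{1,2,3\}$ and $\{1,2,4\}$ refute this at $n=4$, where $D(4,3,2)=1$. The slip lies only in the
final conversion to packing numbers: Corollary~3.2 and Theorem~4.5 of \cite{CL} yield the values
in our Theorem~\ref{main3}. Second, Corollary~6.5 there gives $T(n,\F(4),2)$ as 8 and 11 for
$n=12$ and $13$. These are the maxima found in \cite{CL} for 4-graphs with {\em exactly} one
2-intersecting pair, and they are exceeded by the packing numbers $D(12,4,2)=9$ and
$D(13,4,2)=13$. All the other values in those two corollaries coincide with ours.

\begin{thebibliography}{99}

\bibitem{BCFY}
{\sc E. Boros, Y. Caro, Z. F\"uredi, and R. Yuster},
{\em Covering non-uniform hypergraphs},
J. Combin. Theory Ser. B, 82 (2001), pp.~270--284.

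\bibitem{Bos}
{\sc R. C. Bose},
{\em On the construction of balanced incomplete block designs},
Ann. Eugenics, 9 (1939), pp.~353--399.

\bibitem{Bro}
{\sc A. E. Brouwer},
{\em Optimal packings of $K_4$'s into a $K_n$},
J. Combin. Theory Ser. A, 26 (1979), pp.~278--297.

\bibitem{CDF}
{\sc Y. Chang, P. J. Dukes, and T. Feng},
{\em Leaves for packings with block size four},
arXiv:1905.12151, 2019.

\bibitem{CL}
{\sc Y. M. Chee and A. C. H. Ling},
{\em On extremal $k$-graphs without repeated copies of $2$-intersecting edges},
SIAM J. Discrete Math., 21 (2007), pp.~805--821; arXiv:0712.2618.

\bibitem{Joh}
{\sc S. M. Johnson},
{\em A new upper bound for error-correcting codes},
IRE Trans. Inform. Theory, 8 (1962), pp.~203--207.

\bibitem{RS}
{\sc R. Rees and D. R. Stinson},
{\em On the existence of incomplete designs of block size four having one hole},
Utilitas Math., 35 (1989), pp.~119--152.

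\bibitem{Sch}
{\sc J. Sch\"onheim},
{\em On maximal systems of $k$-tuples},
Studia Sci. Math. Hungar., 1 (1966), pp.~363--368.

\bibitem{Spe}
{\sc J. Spencer},
{\em Maximal consistent families of triples},
J. Combinatorial Theory, 5 (1968), pp.~1--8.

\bibitem{Sti}
{\sc D. R. Stinson},
{\em Determination of a packing number},
Ars Combin., 3 (1977), pp.~89--114.

\end{thebibliography}

\end{document}
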